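\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{\bf A short proof of the rate $n^{-1/2}$ in the Marchenko--Pastur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of G\"otze and Tikhomirov on sample
covariance matrices. If a $p\times n$ matrix $X$, $p\le n$, has independent
standardized entries with fourth moments at most $M_4$, then the expected
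spectral distribution of $\frac1nXX^*$ lies within Kolmogorov distance
$6\sqrt{M_4/p}$ of the Marchenko--Pastur law. All ratios $p/n\le1$ are treated
at once, with no recursion or continuity argument. One more lemma gives the same
rate for the empirical spectral distribution, with four moments in place of twelve.
\end{abstract}

\section{Introduction}

Let $1\le p\le n$, and let $\bX=(X_{jk})$ be a $p\times n$ matrix whose entries,
real or complex, are independent and satisfy
\begin{equation}\label{cond}
\E X_{jk}=0,\qquad \E|X_{jk}|^2=1,\qquad M_4:=\max_{j,k}\E|X_{jk}|^4<\infty .
\end{equation}
They need not be identically distributed. Note that $M_4\ge1$. The eigenvalues
$\lambda_1,\dots,\lambda_p$ of $\bW=\frac1n\bX\bX^*$ have the empirical
distribution function
$$
F_p(x)=\frac1p\sum_{k=1}^pI_{\{\lambda_k\le x\}} .
$$
Put $y=p/n$, $a=(1-\sqrt y)^2$ and $b=(1+\sqrt y)^2$. We compare $F_p$ with the
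Marchenko--Pastur distribution function $F_y$ (see \cite{MP}), which has density
$\frac1{2\pi xy}\sqrt{(x-a)(b-x)}$ on $[a,b]$, by means of the distances
$$
\Delta_p=\sup_x|\E F_p(x)-F_y(x)|,\qquad \Delta_p^*=\E\sup_x|F_p(x)-F_y(x)| .
$$

In the following earlier results $y$ stays away from $0$. Bai \cite{Bai}
obtained $\Delta_p=O(n^{-1/4})$ when $y$ also stays away from $1$, and
$O(n^{-5/48})$ without this restriction. Assuming eight moments, Bai, Miao and
Yao \cite{BMY} improved these rates to $O(n^{-1/2})$ and $O(n^{-1/8})$. G\"otze
and Tikhomirov \cite{GT04} proved the rate $n^{-1/2}$ in probability for $y$ away
from $1$, assuming twelve moments. In \cite[Theorem 1.1]{GT07} they showed that
\begin{equation}\label{GT}
\Delta_p\le C(\theta)M_4^{1/2}n^{-1/2}\qquad\text{for }0<\theta<y\le1 ,
\end{equation}
and in \cite[Theorem 1.2]{GT07} they stated the bound
$\Delta_p^*\le C(\theta)M_{12}^{1/6}n^{-1/2}$, where
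$M_{12}=\max_{j,k}\E|X_{jk}|^{12}$. Their later and much longer paper \cite{GT14}
reaches $\Delta_p=O(n^{-1})$, but it needs either eight moments or the additional
condition $|X_{jk}|\le Dn^{1/4}$.

Our purpose is a short proof of \eqref{GT}, in the following explicit form.

\begin{thm}\label{thm1}
Under conditions \eqref{cond}, for all $1\le p\le n$,
$$
\Delta_p\le 6\,M_4^{1/2}p^{-1/2}.
$$
In particular, \eqref{GT} holds with $C(\theta)=6\theta^{-1/2}$.
\end{thm}

The method also gives the next result. Since $M_4^{1/2}\le M_{12}^{1/6}$, it
contains \cite[Theorem 1.2]{GT07}.

\begin{thm}\label{thm2}
Under conditions \eqref{cond}, for all $1\le p\le n$,
$$
\Delta_p^*\le 18\,M_4^{1/2}p^{-1/2}.
$$
\end{thm}

The sparse matrices considered in \cite{GT07} are a special case.

\begin{cor}
Let $\xi_{jk}$ be Bernoulli variables with mean $p_n>0$, independent of each
other and of $\bX$. If $X_{jk}$ is replaced by $\xi_{jk}X_{jk}/\sqrt{p_n}$ in the
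definition of $\bW$, then
$\Delta_p\le\Delta_p^*\le18\,M_4^{1/2}(y\,np_n)^{-1/2}$.
\end{cor}

Indeed, the new entries satisfy \eqref{cond} with $M_4/p_n$ in place of $M_4$.

As in \cite{GT07}, we start from the quadratic equation which the Stieltjes
transform of $\E F_p$ nearly satisfies at $z=x+iv$. In \cite{GT07} the spectrum
is symmetrized and the error in that equation is shown to be $O(1/(nv))$. This
takes a priori bounds on the Stieltjes transform, higher moment inequalities for
martingales, a recursion of depth $\log n$ over submatrices, and a continuity
argument in $v$. We avoid all of these steps by settling for an error
$O(|z|/(nv^2))$. This cruder bound holds in the whole upper half-plane, and one
second moment computation proves it (Section \ref{sec4}). The main point is that
it is enough, provided that the smoothing height $v$ is chosen suitably for each
$x$ (Section \ref{sec3}). The proof of Theorem \ref{thm1} ends in
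Section \ref{sec4}; Section \ref{sec5} serves only for Theorem \ref{thm2}.

The tools are known. Lemma \ref{smooth} is a form of Pleijel's inequality
\cite{Pl} (see also \cite{Sa}), whose inversion formula was applied to random
matrices by Erd\H{o}s and Schr\"oder \cite{ES}. G\"otze and Tikhomirov use a
smoothing height depending on $x$, as well as the factorization \eqref{factor},
in \cite{GT14}. The rank one identities of Section \ref{sec4} are standard
\cite{BS}; they also underlie Yaskov's short proof \cite{Ya} of convergence
without a rate. Expanding about a conditional mean, and the variance estimate
which opens the proof of Lemma \ref{var}, follow the method of
Shcherbina \cite{Sh}. We use without proof only the equation \eqref{MPeq} for the
Marchenko--Pastur law, the Sherman--Morrison formula and the Efron--Stein
inequality.

\section{A pointwise inequality for distribution functions via Stieltjes transforms}

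Throughout, $z=x+iv$ with $v>0$. The Stieltjes transform of a distribution
function $F$ is $s(z)=\int(\lambda-z)^{-1}dF(\lambda)$.

\begin{lem}\label{smooth}
If $F$ and $G$ are distribution functions with Stieltjes transforms $s$ and $t$,
then for every $z=x+iv$
$$
|F(x)-G(x)|\le\frac1\pi\int_v^\infty|(s-t)(x+iu)|\,du
+\Big(\frac1\pi+\frac12\Big)v\,|(s-t)(z)|+v\im t(z).
$$
\end{lem}

\begin{proof}
For real $\lambda$ put
$$
K(\lambda)=I_{\{\lambda\le x\}}-\frac12
+\frac1\pi\int_v^\infty\re\frac1{\lambda-x-iu}\,du+\frac v\pi\re\frac1{\lambda-z}.
$$
The integrand has constant sign, and the integral equals
$\arctan\frac{\lambda-x}v$. Write $|\lambda-x|=v\cot\varphi$ with
$0<\varphi\le\pi/2$. Since $\sin\varphi\ge\varphi\cos\varphi$,
$$
|K(\lambda)|=\frac{\varphi-\sin\varphi\cos\varphi}\pi
\le\frac{\varphi\sin^2\varphi}\pi\le\frac{\sin^2\varphi}2
=\frac v2\im\frac1{\lambda-z}.
$$
Therefore
$$
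\Big|\int K\,d(F-G)\Big|\le\frac v2\im(s+t)(z)\le\frac v2|(s-t)(z)|+v\im t(z).
$$
Insert the definition of $K$ on the left and apply Fubini's theorem.
\end{proof}

\section{The main lemma}\label{sec3}

The Stieltjes transform $s_y$ of $F_y$ satisfies (see \cite{MP} or
\cite[Chapter 3]{BS})
\begin{equation}\label{MPeq}
P_z(s_y(z))=0,\qquad\text{where }P_z(w):=yzw^2+(z+y-1)w+1 .
\end{equation}
We shall often use that
\begin{equation}\label{pos}
\im\frac z{\lambda-z}=\frac{\lambda v}{|\lambda-z|^2}\ge0\qquad\text{for }\lambda\ge0 .
\end{equation}

\begin{lem}\label{main}
Let $0<y\le1$ and $\eta>0$. Let $F$ be the distribution function of a probability
measure on $[0,\infty)$ whose Stieltjes transform $s$ satisfies
$$
|P_z(s(z))|\le\frac{\eta|z|}{v^2}\qquad\text{for all }x\in[a,b],\ v>0 .
$$
Then $\sup_x|F(x)-F_y(x)|\le3\sqrt{\eta/y}$.
\end{lem}

\begin{proof}
Since $F$ is monotone, $F_y(a)=0$ and $F_y(b)=1$, it suffices to consider a fixed
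$x\in[a,b]$. Put
\begin{equation}\label{defh}
r=2yzs_y(z)+z+y-1,\qquad h(v)=\frac{v|r|}{|z|}.
\end{equation}
By \eqref{MPeq},
\begin{equation}\label{disc}
r^2=(z+y-1)^2-4yz=(z-a)(z-b).
\end{equation}
Thus $\re(r^2)=(x-a)(x-b)-v^2<0$, while $\im r\ge v$ by \eqref{pos}. Hence
$\im r\ge|r|/\sqrt2>0$. Subtracting \eqref{MPeq} from $P_z(s)$ gives
\begin{equation}\label{factor}
2P_z(s)=(s-s_y)\,(r+2yzs+z+y-1).
\end{equation}
By \eqref{pos}, the last factor has imaginary part at least $\im r$, so
\begin{equation}\label{stab}
|s(z)-s_y(z)|\le\frac{2\sqrt2\,\eta|z|}{v^2|r|}\le\frac{3\eta}{v\,h(v)} .
\end{equation}
Next, $2ys_y=r/z-1+(1-y)/z$ and $\im(1/z)<0$, so
\begin{equation}\label{imsy}
v\im s_y(z)\le\frac{h(v)}{2y}.
\end{equation}
Finally, by \eqref{disc},
$$
\frac{h(v)^2}v=\frac v{|z|}\cdot\frac{|z-a|}{|z|}\cdot|z-b| .
$$
All three factors are nondecreasing in $v$, the second because $0\le x-a\le x$.
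Hence
\begin{equation}\label{growth}
h(u)\ge h(v)\sqrt{u/v}\qquad\text{for }u\ge v .
\end{equation}
It follows that $\int_v^\infty\frac{du}{u\,h(u)}\le\frac2{h(v)}$, and that the
positive continuous function $h$ takes every value in $(0,\infty)$. Now
Lemma \ref{smooth}, \eqref{stab} and \eqref{imsy} give
\begin{equation}\label{final}
|F(x)-F_y(x)|\le\Big(\frac3\pi+\frac12\Big)\frac{3\eta}{h(v)}+\frac{h(v)}{2y}
\le\frac{9\eta}{2h(v)}+\frac{h(v)}{2y}.
\end{equation}
Choosing $v$ with $h(v)=3\sqrt{\eta y}$ proves the lemma.
\end{proof}

\section{A bound for $\delta_p(z)$}\label{sec4}

Let $m_p$ be the Stieltjes transform of $F_p$, so that $s_p=\E m_p$ is that of
$\E F_p$. Put $\delta_p(z)=P_z(s_p(z))$.

Let $\bx_j^*$ be the $j$th row of $\bX$, and let $\E_j$ denote integration over
this row with the other rows fixed. Consider the $n\times n$ matrices
$$
\bV=\frac1n\bX^*\bX=\frac1n\sum_{j=1}^p\bx_j\bx_j^*,\qquad
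\bR=(\bV-z\bI)^{-1},\qquad
\bR_j=\Big(\bV-\frac1n\bx_j\bx_j^*-z\bI\Big)^{-1}.
$$
The spectrum of $\bV$ is that of $\bW$ together with $n-p$ zeros, so
\begin{equation}\label{trace}
\Tr\bR=p\,m_p-\frac{n-p}z .
\end{equation}
Put
$$
Q_j=1+\frac1n\bx_j^*\bR_j\bx_j,\qquad T_j=\E_jQ_j=1+\frac1n\Tr\bR_j,\qquad
\varepsilon_j=Q_j-T_j .
$$
We collect four standard facts. A prime denotes the derivative in $z$.

First, \eqref{pos} and the spectral theorem give $\im(zQ_j)\ge v$ and
$\im(zT_j)\ge v$, whence
\begin{equation}\label{lower}
|Q_j|\ge v/|z|,\qquad |T_j|\ge v/|z| .
\end{equation}

Second, the Sherman--Morrison formula
$\bR=\bR_j-\bR_j\bx_j\bx_j^*\bR_j/(nQ_j)$ and the inequality
$|Q_j'|\le\frac1n\|\bR_j\bx_j\|^2=\im Q_j/v$ give
\begin{equation}\label{rank}
\frac1n\bx_j^*\bR\bx_j=1-\frac1{Q_j},\qquad
\Tr\bR_j-\Tr\bR=\frac{Q_j'}{Q_j},\qquad
\Big|\frac{Q_j'}{Q_j}\Big|\le\frac1v .
\end{equation}

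Third, let $\bA=(A_{kl})$ be a matrix not depending on $\bx_j$. The summands in
$$
\bx_j^*\bA\bx_j-\Tr\bA=\sum_kA_{kk}(|X_{jk}|^2-1)
+\sum_{k<l}\big(A_{kl}X_{jk}\overline X_{jl}+A_{lk}X_{jl}\overline X_{jk}\big)
$$
are orthogonal, so $\E_j|\bx_j^*\bA\bx_j-\Tr\bA|^2\le2M_4\Tr\bA\bA^*$. As
$\Tr\bR_j\bR_j^*=n\im T_j/v$, the choices $\bA=\bR_j$ and $\bA=\bR_j^2$ give
\begin{equation}\label{quad}
\E_j|\varepsilon_j|^2\le\frac{2M_4\im T_j}{nv},\qquad
\E_j|\varepsilon_j'|^2\le\frac{2M_4\im T_j}{nv^3}.
\end{equation}

Fourth, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
$\E|Z-\E Z|^2\le\sum_j\E|Z-Z_j|^2$ whenever $Z$ and $Z_j$ are square integrable
functions of the independent rows and $Z_j$ does not depend on $\bx_j$. Take
$Z=\Tr\bR$ and $Z_j=\Tr\bR_j-c_j$, with bounded $c_j$ not depending on $\bx_j$.
By \eqref{trace} and \eqref{rank},
\begin{equation}\label{efron}
\E|m_p-s_p|^2\le\frac1{p^2}\sum_{j=1}^p\E\Big|\frac{Q_j'}{Q_j}-c_j\Big|^2 .
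\end{equation}

\begin{lem}\label{delta}
For every $z$ in the upper half-plane,
$$
|\delta_p(z)|\le\frac{4M_4|z|}{nv^2}.
$$
\end{lem}

\begin{proof}
Sum the first identity in \eqref{rank} over $j$. Since
$\Tr\bV\bR=n+z\Tr\bR=p+pzm_p$, we get
\begin{equation}\label{zm}
zm_p=-\frac1p\sum_{j=1}^p\frac1{Q_j}.
\end{equation}
Together with \eqref{trace}, this gives
\begin{equation}\label{ident}
P_z(m_p)=1+zm_p\Big(1+\frac1n\Tr\bR\Big)
=\frac1p\sum_{j=1}^p\Big(\frac{\varepsilon_j}{Q_j}+\frac{\Tr\bR_j-\Tr\bR}{nQ_j}\Big).
\end{equation}
We have $\E_j\varepsilon_j=0$ and $1/Q_j=1/T_j-\varepsilon_j/(Q_jT_j)$. Hence, by
\eqref{lower} and \eqref{quad},
\begin{equation}\label{key}
\Big|\E_j\frac{\varepsilon_j}{Q_j}\Big|
=\Big|\E_j\frac{\varepsilon_j^2}{Q_jT_j}\Big|
\le\frac{2M_4|z|}{nv^2}\cdot\frac{\im T_j}{|T_j|}.
\end{equation}
The last quotient is at most $1$, which is why no a priori bound on the
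resolvent is needed. The second fraction in the sum \eqref{ident} is at most
$|z|/(nv^2)$ in modulus, by \eqref{lower} and \eqref{rank}. Thus
$|\E P_z(m_p)|\le(2M_4+1)|z|/(nv^2)$.

Finally, \eqref{efron} with $c_j=0$ gives $\E|m_p-s_p|^2\le1/(pv^2)$. Therefore
$$
|\delta_p(z)|=\big|\E P_z(m_p)-yz\,\E(m_p-s_p)^2\big|
\le\frac{(2M_4+2)|z|}{nv^2}\le\frac{4M_4|z|}{nv^2},
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{delta}, Lemma \ref{main} applies to $F=\E F_p$ with $\eta=4M_4/n$.
It gives $\Delta_p\le6\sqrt{M_4/(ny)}=6\sqrt{M_4/p}$.
\end{proof}

\section{A bound for the variance of $m_p(z)$}\label{sec5}

We keep the notation \eqref{defh} and the value $\eta=4M_4/n$, and put
$$
\gamma=\sqrt{M_4/p},\qquad h_0=3\sqrt{\eta y}=6y\gamma .
$$

\begin{lem}\label{var}
If $x\in[a,b]$ and $h=h(v)\ge h_0$, then
$$
\E|m_p(z)-s_p(z)|^2\le\frac{144M_4}{np\,v^2h}.
$$
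\end{lem}

\begin{proof}
Take $c_j=T_j'/T_j$ in \eqref{efron}. Since
$$
\frac{Q_j'}{Q_j}-\frac{T_j'}{T_j}
=\frac1{T_j}\Big(\varepsilon_j'-\varepsilon_j\frac{Q_j'}{Q_j}\Big),
$$
\eqref{rank} and \eqref{quad} give
$$
\E|m_p-s_p|^2\le\frac{8M_4}{np\,v^3}\,B,\qquad
B:=\frac1p\sum_{j=1}^p\E\frac{\im T_j}{|T_j|^2}
=-\frac1p\sum_{j=1}^p\E\im\frac1{T_j}.
$$
It remains to show that $B\le18v/h$. Put $\sigma=v^2/|z|$. For $x\in[a,b]$ we have
$(x+y-1)^2\le4yx$, so \eqref{disc} gives $|r|^2\le8y|z|+v^2$. In other words,
$$
h^2\le\sigma(8y+\sigma).
$$

If $\sigma\ge y$, then $h\le3\sigma$, and \eqref{lower} gives
$B\le|z|/v=v/\sigma\le3v/h$.

If $\sigma<y$, then $9\eta y\le h^2\le9y\sigma$, so $\sigma\ge\eta$. Dividing
\eqref{key} by $|T_j|$, we get
$$
\Big|\frac1{T_j}-\E_j\frac1{Q_j}\Big|
\le\frac\eta{2\sigma}\cdot\frac{\im T_j}{|T_j|^2}
\le\frac12\cdot\frac{\im T_j}{|T_j|^2}.
$$
By \eqref{zm} this implies $B\le\im(zs_p)+B/2$, that is, $B\le2\im(zs_p)$. Now
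$2y\im(zs_y)\le|r|$ by \eqref{defh}, and with \eqref{stab} we obtain
$$
\im(zs_p)\le\frac{|z|}v\Big(\frac h{2y}+\frac{3\eta}h\Big)
\le\frac{|z|h}{vy}=\frac{vh}{y\sigma}\le\frac{9v}h .
$$
So $B\le18v/h$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\gamma<1$. For $x\in[a,b]$ choose $v$ with $h(v)=h_0$. Apply
Lemma \ref{smooth} to $F_p$ and $F_y$, and use
$|m_p-s_y|\le|m_p-s_p|+|s_p-s_y|$. The nonrandom terms are those estimated in
\eqref{final}. Hence $|F_p(x)-F_y(x)|\le6\gamma+Y(x)$, where
$$
Y(x)=\frac1\pi\int_v^\infty|(m_p-s_p)(x+iu)|\,du
+\Big(\frac1\pi+\frac12\Big)v\,|(m_p-s_p)(z)| .
$$
Write $\|\cdot\|_2=(\E|\cdot|^2)^{1/2}$. By Lemma \ref{var} and \eqref{growth},
$$
u\,\|(m_p-s_p)(x+iu)\|_2\le\sqrt{24\gamma/p}\;(v/u)^{1/4}\qquad\text{for }u\ge v ,
$$
and Minkowski's inequality gives
$$
\|Y(x)\|_2\le\Big(\frac5\pi+\frac12\Big)\sqrt{24\gamma/p}\le11\sqrt{\gamma/p}.
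$$
Let $N=\lceil1/\gamma\rceil$, and choose $x_k\in[a,b]$ with $F_y(x_k)=k/N$ for
$1\le k\le N-1$. By monotonicity,
$$
\sup_x|F_p(x)-F_y(x)|\le\frac1N+\max_k|F_p(x_k)-F_y(x_k)|
\le7\gamma+\Big(\sum_{k=1}^{N-1}Y(x_k)^2\Big)^{1/2}.
$$
Taking expectations and using $N-1\le1/\gamma$, we conclude that
$\Delta_p^*\le7\gamma+11p^{-1/2}\le18\gamma$.
\end{proof}

\end{document}
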